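\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eucl}{g_{eucl}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\dV}{\,\mathrm{d}V}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Scalar Curvature Rigidity at the Critical Exponent]{Scalar Curvature Rigidity at the Critical Exponent for Large Perturbations of Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metric of non-negative scalar curvature on $\R^n$, $n\geq 3$, is shown to be flat if it is bi-Lipschitz to the Euclidean metric and differs from it by a tensor in $L^{n/(n-2)}$. This settles the borderline case of a theorem of Appleton and removes its smallness hypothesis. The upper bound on the metric may even fail on a set of finite volume. The result follows from a positive mass theorem that needs neither pointwise decay nor derivative bounds. We also construct complete metrics of positive scalar curvature whose difference from the Euclidean metric lies in $L^p$ for all $p<\frac{n-1}{2}$.
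\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The main result of this paper is the following.

\begin{thm}
\label{rigidity}
Let $n\geq 3$ and let $\Lambda>1$ be arbitrary. Suppose that a smooth metric $g$ on $\R^n$ has these properties:
\begin{enumerate}
\item $R_g\geq 0$;
\item $g\geq\Lambda^{-2}\eucl$ everywhere, and $g<\Lambda^2\eucl$ outside a set of finite $g$-volume;
\item $\norm{g-\eucl}_{L^p(\R^n)}<\infty$ for some $0<p\leq\frac{n}{n-2}$.
\end{enumerate}
Then $(\R^n,g)$ is isometric to Euclidean space.
\end{thm}

Appleton \cite[Theorem 1.1]{App} proved this for $1\leq p<\frac{n}{n-2}$ under the assumption $\norm{g-\eucl}_{L^\infty}<\epsilon(n)$, and left the case $p=\frac{n}{n-2}$ open. The range in theorem \ref{rigidity} is optimal. Indeed, the standard examples
$$\big(1+\epsilon(1+|x|^2)^{\frac{2-n}{2}}\big)^{\frac{4}{n-2}}\eucl,\qquad\epsilon>0,$$
have positive scalar curvature and differ from $\eucl$ by a tensor in $L^p$ for every $p>\frac{n}{n-2}$.

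Condition (2) holds for every metric that is bi-Lipschitz to $\eucl$. Its second half follows from (3) when $p\geq\frac n2$, which covers the critical exponent in dimensions three and four. It is also redundant, for all $n$ and $p$, if the norm in (3) is taken with respect to $g$ (corollary \ref{intrinsic}). One may therefore hope that (2) can be replaced by completeness. This is false.

\begin{thm}
\label{example}
For every $n\geq 3$ there is a complete smooth metric $g$ on $\R^n$ with $R_g>0$ and $\norm{g-\eucl}_{L^p(\R^n)}<\infty$ for all $0<p<\frac{n-1}{2}$.
\end{thm}

For $n\geq5$ this covers every exponent in (3). Two questions remain open. We do not know whether completeness suffices when $n\in\{3,4\}$ and $\frac{n-1}{2}\leq p\leq\frac{n}{n-2}$, or whether the second half of (2) is needed when $p<\frac n2$.

Theorem \ref{rigidity} is the equality case of a version of the positive mass theorem \cite{SY}, \cite{Wit81}. Let $h=g-\eucl$ at the points where $g<\Lambda^2\eucl$ and $h=0$ elsewhere, and put
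\begin{equation}
\label{mass}
m_t(g)=\int_{\R^n}\big(h_{ij}\,\partial_i\partial_j-h_{ii}\,\partial_j\partial_j\big)e^{-t|x|^2}\dx,\qquad t>0.
\end{equation}
If $g$ is asymptotically flat and $\Lambda$ is large, an integration by parts shows that $m_t(g)$ is the average of $\int_{S_r}(\partial_jg_{ij}-\partial_ig_{jj})\,\mathrm{d}A^i$ against the probability measure $2tre^{-tr^2}\mathrm{d}r$. So it tends to the unnormalized ADM mass as $t\to0$.

\begin{thm}
\label{pmt}
Let $g$ be a smooth metric on $\R^n$, $n\geq3$, satisfying conditions (1) and (2) of theorem \ref{rigidity} and
\begin{equation}
\label{L2}
\int_{B_r}|h|^2\dx=o(r^2)\qquad\text{as }r\to\infty.
\end{equation}
Then $\liminf_{t\to0}m_t(g)\geq0$. If equality holds, then $(\R^n,g)$ is isometric to Euclidean space.
\end{thm}

The closest recent work concerns Gromov's conjecture \cite[Section 3.11]{Gro} that $R_g\geq0$ and $|g-\eucl|=o(|x|^{2-n})$ force $g$ to be flat. After a partial result of Mazurowski and Yao \cite{MYa}, it was proved for $n=3$ by You and Zhang \cite{YZ} and by Mazurowski and Yao \cite{MYb}. Chu, Lee and Wan \cite{CLW} proved it for $n\geq4$, and they allow arbitrary topology in a compact set, which we do not. These results do not apply under condition (3), which does not imply that $g\to\eucl$ at infinity. On $\R^n$, corollary \ref{L1} below contains both the conjecture and theorem \ref{rigidity}.

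The quantity (\ref{mass}) is a Gaussian variant of the $C^0$ mass introduced by Burkhardt-Guim \cite{BG24}. In \cite{BG26} she proved that her mass is non-negative for continuous metrics that are uniformly close to $\eucl$ and decay pointwise, without treating the equality case. In dimension three a positive mass theorem with rigidity for continuous metrics with pointwise decay is proved in \cite{MYb}. The theorems of \cite{LL} and \cite{LeF} allow integral decay but impose conditions on first derivatives. For the related problem of convergence in measure, Mazurowski and Yao \cite{MYc} handled arbitrary bi-Lipschitz constants in dimension three and gave counterexamples without a bi-Lipschitz bound. Unlike several of these papers, we consider only smooth metrics.

The smallness in \cite{App} is needed to run the Ricci DeTurck flow. In place of the flow we use a Dirac operator with a potential of Callias type \cite{Cal}, modelled on Witten's harmonic oscillator \cite{Wit82}. Its index is one. Applying Kato's inequality to a zero mode shows that, if $R_g\geq0$, the scalar operator
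\begin{equation}
\label{oscillator}
-\Delta_g+t^2|x|^2-t\tr(g^{-1/2})
\end{equation}
is not positive. The quadratic form of (\ref{oscillator}) contains no derivatives of $g$, and its value on the Euclidean ground state is $-\frac14m_t(g)+o(1)$. This gives the sign of the mass. When the mass vanishes, the zero modes converge to a parallel spinor.

The paper is organized as follows. After the preliminaries we construct the spinors in section \ref{sec-spinor}. In section \ref{sec-bounds} we adapt the potential to the set where $g$ is large and estimate the resulting quadratic form. Theorems \ref{pmt} and \ref{rigidity} are proved in section \ref{sec-rigidity}. Section \ref{sec-example}, which is independent of the others, contains the proof of theorem \ref{example}.

\section{Notation}
We identify a metric with its matrix, and $|\cdot|$ denotes the operator norm on matrices. The derivative $D$, the measure $\mathrm{d}x$, the measure $|A|$ of a set $A$ and the balls $B_r(x)$, $B_r=B_r(0)$, are Euclidean. The symbols $\nabla$, $|\nabla w|$ and $\mathrm{d}V$ refer to $g$. Integrals without a domain are over $\R^n$. We fix a smooth function $\beta:\R\to[0,1]$ with $\beta=0$ on $(-\infty,\frac14]$ and $\beta=1$ on $[\frac12,\infty)$.

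For a smooth map $\Phi:(\R^n,g)\to(\R^n,\eucl)$ let $\norm{d\Phi}_1$ be the sum of the singular values of its differential. This is a norm. We write
$$P_\Phi=|\Phi|^2-\norm{d\Phi}_1,\qquad\text{so that}\quad P_{tx}=t^2|x|^2-t\tr(g^{-1/2}).$$

In sections \ref{sec-spinor}--\ref{sec-rigidity} we assume $n\geq3$ and condition (2). Then the closed set $E=\{|g|\geq\Lambda^2\}$ has finite $g$-volume. On $G=\R^n\setminus E$ the metrics $g$ and $\eucl$ are uniformly equivalent, and $h=\one_G(g-\eucl)$ is bounded. Unless stated otherwise, constants $C$ in these sections depend only on $n$, $\Lambda$ and $\mathrm{Vol}_g(E)$. The lower bound on $g$ gives $\sqrt{\det g}\geq\Lambda^{1-n}|g^{1/2}|$, and hence on all of $\R^n$
\begin{equation}
\label{compare}
(1+|g^{1/2}|)\dx\leq C\dV,\qquad|Dw|\dx\leq C|\nabla w|\dV.
\end{equation}
It also gives $|\nabla w|\leq\Lambda|Dw|$ and $\norm{d\Phi}_1\leq n\Lambda|D\Phi|$.

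Finally, $H$ is the space of real functions $w\in H^1_{loc}(\R^n)$ for which
$$\norm{w}_t^2=\int\big(|\nabla w|^2+(t+t^2|x|^2)w^2\big)\dV$$
is finite. It does not depend on $t>0$. Cutting off and mollifying shows that $C_c^\infty(\R^n)$ is dense in $H$.

\section{Preliminaries}

\subsection{Dirac operators with a potential}
On the exterior algebra $\mathbb S$ of $\mathbb C^n$ let $c_i=\varepsilon_i-\iota_i$ and $\hat c_i=\varepsilon_i+\iota_i$, where $\varepsilon_i$ and $\iota_i$ are exterior and interior multiplication by the $i$-th basis vector. These $2n$ operators are odd and unitary, they anticommute, and $c_i^2=-1$, $\hat c_i^2=1$. For $v\in\R^n$ put $\hat c(v)=\sum v_i\hat c_i$.

A metric $g$ on $\R^n$ has the global orthonormal frame $e_i=g^{-1/2}\partial_i$. For $\Psi:\R^n\to\mathbb S$ define
$$\nabla_X\Psi=X\Psi+\frac14\sum_{i,j}g(\nabla_Xe_i,e_j)c_ic_j\Psi,\qquad\mathcal D=\sum_ic_i\nabla_{e_i}.$$
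This makes $\R^n\times\mathbb S$ a sum of spinor bundles of $g$, and we call its sections spinors. We use two standard facts \cite[Section II.8]{LM}: the Lichnerowicz formula $\mathcal D^2=\nabla^*\nabla+\frac14R_g$ holds, and a metric with a non-zero parallel spinor is Ricci flat.

Let $\mathcal B=\mathcal D+\hat c(\Phi)$. The $\hat c_i$ are parallel and anticommute with $\mathcal D$, so
$$\mathcal B^2=\nabla^*\nabla+\tfrac14R_g+|\Phi|^2+\sum_ic_i\,\hat c(d\Phi(e_i)).$$
By the singular value decomposition, the last term has norm at most $\norm{d\Phi}_1$. Since $\mathcal B$ is formally self-adjoint, every compactly supported $\Psi$ satisfies
\begin{equation}
\label{weitz}
\int|\mathcal B\Psi|^2\dV\geq\int\Big(|\nabla\Psi|^2+\big(\tfrac14R_g+P_\Phi\big)|\Psi|^2\Big)\dV.
\end{equation}

\begin{lem}
\label{index}
Suppose that $g=\eucl$ and $\Phi=Tx$ outside a compact set, where $T>0$. Then there is a non-zero spinor in $\mathcal H=\{\Psi\in H^1:|x|\Psi\in L^2\}$ for which the right side of (\ref{weitz}) is non-positive.
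\end{lem}

\begin{proof}
Inequality (\ref{weitz}) extends to $\mathcal H$ by density, so it suffices to show that $\mathcal B$ has a kernel. The inequality also bounds $\norm{\Psi}_{\mathcal H}$ by a multiple of $\norm{\mathcal B\Psi}_{L^2}+\norm{\Psi}_{L^2}$, and $\mathcal H$ embeds compactly in $L^2$. Hence $\mathcal B:\mathcal H^{even}\to(L^2)^{odd}$ has closed range and finite dimensional kernel. The same is true along the linear path from $(g,\Phi)$ to $(\eucl,Tx)$, which gives a norm continuous path of operators. The index of semi-Fredholm operators is constant along such a path.

For $(\eucl,Tx)$ the operator $\mathcal B$ is self-adjoint with domain $\mathcal H$, and on $k$-forms
$$\mathcal B^2=-\Delta_{\eucl}+T^2|x|^2+T(2k-n).$$
Its kernel is spanned by the $0$-form $e^{-T|x|^2/2}$. So the index is one.
\end{proof}

\subsection{Volume comparison}
The next lemma will take us from Ricci flatness to flatness.

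\begin{lem}
\label{bishop}
Let $g$ be a complete metric on $\R^n$ with $Ric\geq0$ such that $k=|g^{1/2}-I|$ satisfies $\int_{B_r}k\dx=o(r^n)$. Then $(\R^n,g)$ is isometric to Euclidean space.
\end{lem}

\begin{proof}
Summing over dyadic annuli gives
$$\int_{S^{n-1}}\int_0^rk(\tau\theta)\,\mathrm{d}\tau\,\mathrm{d}\theta=\int_{B_r}k|x|^{1-n}\dx=o(r).$$
Fix $0<\epsilon<1$. For all $\theta$ outside a set of measure $o(1)$, the segment from $0$ to $r\theta$ has $g$-length less than $(1+\epsilon)r$. So the geodesic ball of radius $(1+\epsilon)r$ about $0$ contains $B_r$ up to a set of measure $o(r^n)$. Outside another such set we have $k<\epsilon$, and thus $\mathrm{d}V\geq(1-\epsilon)^n\dx$. As $\epsilon$ is arbitrary, the asymptotic volume ratio is at least one. The claim is now the equality case of the Bishop--Gromov inequality.
\end{proof}

\begin{remark}
For $n=2$ the lemma applies to every complete metric with $R_g\geq0$ and $g-\eucl\in L^p$, $1\leq p<\infty$. So the two dimensional case of \cite[Theorem 1.1]{App} needs no smallness either.
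\end{remark}

\section{Existence of spinors of non-positive energy}
\label{sec-spinor}
We have no control on the derivatives of $g$, so making $g$ Euclidean near infinity creates an unknown amount of negative scalar curvature. We shield it by a large potential, a device used for instance by Cecchini and Zeidler \cite{CZ}.

\begin{lem}
\label{spinor}
Suppose $R_g\geq0$. Let $t>0$ and let $\Phi$ be a smooth map that equals $tx$ outside a compact set. Then there is a non-zero spinor $\Psi\in H^1_{loc}$ with $|\Psi|\in H$ and
\begin{equation}
\label{energy}
\int\big(|\nabla\Psi|^2+P_\Phi|\Psi|^2\big)\dV\leq0.
\end{equation}
\end{lem}

\begin{proof}
For large $j$ choose a metric $g_j\geq\Lambda^{-2}\eucl$ that equals $g$ on $B_{j+1}$ and $\eucl$ outside $B_{j+2}$. Choose $T>t$ with $T^2\geq\sup|R_{g_j}|$. Let $\ell$ be a smooth non-increasing function with $\ell=1/t$ on $[0,j]$, $\ell=1/T$ on $[j+1,\infty)$ and $|\ell'|\leq2/t$. Put $\Phi_j=\Phi$ on $B_j$ and $\Phi_j=x/\ell(|x|)$ elsewhere.

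For $j$ large and $|x|\geq j$ we have, with respect to $g_j$,
$$\norm{d\Phi_j}_1\leq\frac{n\Lambda(1+2|x|)}{t\ell^2}\leq\frac14|\Phi_j|^2,\qquad R_{g_j}\geq-|\Phi_j|^2.$$
Hence $\frac14R_{g_j}+P_{\Phi_j}\geq\frac12t^2|x|^2$ there. Lemma \ref{index} gives spinors $\Psi_j$ with $\int|\Psi_j|^2\dV_{g_j}=1$ and
$$\int_{B_j}\big(|\nabla\Psi_j|^2+P_\Phi|\Psi_j|^2\big)\dV+\frac{t^2}{2}\int_{\R^n\setminus B_j}|x|^2|\Psi_j|^2\dV_{g_j}\leq0.$$
The function $P_\Phi-t^2|x|^2$ is bounded. Therefore $\int_{B_j}|\nabla\Psi_j|^2\dV$ and $\int|x|^2|\Psi_j|^2\dV_{g_j}$ are bounded independently of $j$. A subsequence converges weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$ to some $\Psi$, and the second bound shows that $\int|\Psi|^2\dV=1$. Since $P_\Phi\geq0$ outside a compact set, (\ref{energy}) follows by lower semicontinuity. The two bounds and Kato's inequality $|\nabla|\Psi||\leq|\nabla\Psi|$ give $|\Psi|\in H$.
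\end{proof}

\section{Bounds for the potential and the perturbed oscillator}
\label{sec-bounds}
No assumption on the curvature is made in this section. Define
$$V_t=\begin{cases}t^2|x|^2-t\tr(g^{-1/2})&\text{on }G,\\ \frac12t^2|x|^2+t&\text{on }E.\end{cases}$$

\subsection{Choice of the potential}
There is no uniform Poincar\'e inequality on $E$, so we cannot afford a negative potential there. The next lemma shows that $P_{tx}$ can be replaced by $V_t$ at a small cost. For a bi-Lipschitz metric we may assume $E=\emptyset$, and then it holds with $\Phi=tx$ and $U=W=0$.

\begin{lem}
\label{potential}
For every $\eta>0$ there are $t_0>0$ and measurable functions $U,W\geq0$, with $W$ bounded, such that
\begin{enumerate}[(i)]
\item $\int(U+W)\dV\leq\eta$;
\item $\int Uw^2\dV\leq\eta\int(|\nabla w|^2+Ww^2)\dV$ for all $w\in H$;
\item for each $0<t\leq t_0$ there is a smooth map $\Phi$, equal to $tx$ outside a compact set, with $P_\Phi\geq V_t+W-U$.
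\end{enumerate}
\end{lem}

\begin{proof}
We will construct a function $f$ that detects the parts of $E$ which are poorly connected to $G$. On those parts we add a large multiple of an inversion to the map $tx$.

\emph{Step 1: the center of the inversion.} Choose a smooth function $\chi:\R^n\to[0,1]$ with $\chi=1$ on $E$ whose support has finite $g$-volume. Let $\nu$ be the restriction of $\mathrm{d}V$ to $\supp\chi$. We may assume $\nu(\R^n)\leq C$. Let $K$ be large. By the Hardy--Littlewood maximal inequality, all points $x_0$ outside a set of finite measure satisfy $x_0\notin\supp\chi$ and
\begin{equation}
\label{density}
\nu(B_\rho(x_0))\leq K^{-n}\rho^n\qquad\text{for all }\rho>0.
\end{equation}
Fix such a point and put $s=|x-x_0|$. Using (\ref{density}) on dyadic annuli where $s\leq K$, and the bound on $\nu(\R^n)$ where $s>K$, we get
\begin{equation}
\label{riesz}
\int s^{-2}\,\mathrm{d}\nu\leq CK^{-2}.
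\end{equation}

\emph{Step 2: the function $f$.} Put $A=n^2\Lambda^2+1$ and $N(w)=\int(|\nabla w|^2+s^{-2}w^2)\dV$. Let $f$ be the minimizer of
$$\int\big(|\nabla f|^2+As^{-2}f^2+K\chi s^{-2}(1-f)^2\big)\dV$$
in the Hilbert space $\{N<\infty\}$. Truncation shows that $0\leq f\leq1$, and comparison with $0$ gives $N(f)\leq C/K$. For all $\varphi$ with $N(\varphi)<\infty$ we have
\begin{equation}
\label{EL}
\int\big(\langle\nabla f,\nabla\varphi\rangle+As^{-2}f\varphi\big)\dV=K\int\chi s^{-2}(1-f)\varphi\dV.
\end{equation}
In particular $f$ is smooth away from $x_0$.

We first prove an estimate of Agmon type. Take $\varphi=f\omega^2$ with $\omega=\min\{1,(\rho/s)^n\}$. Since
$$\langle\nabla f,\nabla(f\omega^2)\rangle\geq-f^2|\nabla\omega|^2\geq-n^2\Lambda^2s^{-2}f^2\omega^2,$$
we obtain from (\ref{density}) that $\int s^{-2}f^2\omega^2\dV\leq K\int s^{-2}\omega^2\,\mathrm{d}\nu\leq CK^{1-n}\rho^{n-2}$. Thus
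\begin{equation}
\label{agmon}
\int_{B_\rho(x_0)}f^2\dV\leq CK^{1-n}\rho^n\qquad\text{for all }\rho>0.
\end{equation}
A small ball about $x_0$ misses $\supp\chi$. It lies in $G$, and $f$ is weakly $g$-subharmonic on it. For small $\rho$ the local maximum principle \cite[Theorem 8.17]{GT} therefore gives $\sup_{B_{\rho/2}(x_0)}f^2\leq C\rho^{-n}\int_{B_\rho(x_0)}f^2\dV$. So if $K$ is large, then $f<\frac14$ near $x_0$.

Next take $\varphi=(1-f)w^2$ with $w\in C_c^\infty$. By Young's inequality, (\ref{EL}) yields
\begin{equation}
\label{formbound}
\int\Big(K\chi s^{-2}(1-f)^2+\frac12|\nabla f|^2\Big)w^2\dV\leq CN(w).
\end{equation}

\emph{Step 3: proof of (i) and (ii).} Define
$$Y=\big(G\cap\{f\geq\tfrac14\}\big)\cup\big(E\cap\{f\leq\tfrac12\}\big),$$
$$U=C_0\one_Y\big(s^{-2}+s^{-1}|\nabla f|\big),\qquad W=\one_Es^{-2},$$
where $C_0=C_0(n,\Lambda)$ is chosen in step 4. Since $\one_Y\leq16f^2+\one_E$, (\ref{riesz}) and the bound on $N(f)$ give $\int(U+W)\dV\leq C/K$. This is (i) for large $K$.

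Let $w\in C_c^\infty$. By (\ref{formbound}), $\int_{Y\cap E}s^{-2}w^2\dV\leq CK^{-1}N(w)$. By (\ref{agmon}), the part of $Y\cap G$ in the annulus $\mathcal A=\{\rho/2\leq s<\rho\}$ has measure at most $CK^{1-n}\rho^n$. H\"older's inequality and the Euclidean $W^{1,1}$ Sobolev inequality on $\mathcal A$ give
\begin{align*}
\int_{Y\cap G\cap\mathcal A}s^{-2}w^2\dV&\leq CK^{-1/2}\rho^{-1}\norm{w^2}_{L^{n/(n-1)}(\mathcal A)}\\
&\leq CK^{-1/2}\int_{\mathcal A}\big(s^{-1}|w||Dw|+s^{-2}w^2\big)\dx.
\end{align*}
Summing over dyadic $\rho$ and using (\ref{compare}), we find $\int_Ys^{-2}w^2\dV\leq CK^{-1/2}N(w)$. With (\ref{formbound}) and Cauchy--Schwarz this gives
$$\int Uw^2\dV\leq CK^{-1/4}N(w).$$
The Euclidean divergence of $s^{-2}(x-x_0)$ is $(n-2)s^{-2}$. Integrating by parts and using (\ref{compare}) once more,
$$\int_Gs^{-2}w^2\dV\leq C\int s^{-2}w^2\dx\leq C\int s^{-1}|w||\nabla w|\dV.$$
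By Young's inequality, $N(w)\leq C\int(|\nabla w|^2+Ww^2)\dV$. So (ii) holds on $C_c^\infty$ for large $K$. As $x_0\notin E$, the function $W$ is bounded, and (ii) extends to $H$ by density and Fatou's lemma. We now fix $K$, and with it $x_0$.

\emph{Step 4: proof of (iii).} Let $t|x_0|^2\leq1$. Then
$$(n\Lambda+2)t\leq\tfrac18t^2s^2+2(n\Lambda+2)^2s^{-2},\qquad\tfrac18t^2s^2\leq\tfrac14t^2|x|^2+t.$$
With $C_1=2(n\Lambda+2)^2+1$ it follows that
\begin{equation}
\label{onE}
P_{tx}\geq t^2|x|^2-n\Lambda t\geq V_t+W+\tfrac14t^2|x|^2-C_1s^{-2}\qquad\text{on }E.
\end{equation}
Fix $M\geq1$ with $M^2-Mn\Lambda-1\geq C_1$, and $t_0$ with $t_0M|x_0|^2\leq1$. For $t\leq t_0$ and a large radius $S=S(t)$ put
$$b=\beta(f)\Big(1-\beta\big(\tfrac{s}{4S}\big)\Big),\qquad\Phi=tx+Mb\,\frac{x-x_0}{s^2}.$$
The function $b$ has compact support and vanishes near $x_0$, so $\Phi$ is smooth. Since $2x\cdot(x-x_0)\geq-|x_0|^2$, the cross term in $|\Phi|^2$ is at least $-bs^{-2}$. The Euclidean derivative of the inversion has norm $s^{-2}$. Therefore
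\begin{equation}
\label{PPhi}
P_\Phi\geq P_{tx}+s^{-2}\big(M^2b^2-(Mn\Lambda+1)b\big)-Ms^{-1}|\nabla b|.
\end{equation}

We check (iii) in three regions. On $G\setminus Y$ the function $b$ vanishes locally, so $P_\Phi=V_t$. On $Y$ we use $|\nabla b|\leq C(|\nabla f|+s^{-1})$, and (iii) follows from (\ref{onE}) and (\ref{PPhi}) for a suitable $C_0(n,\Lambda)$. On $E\setminus Y$ we have $\beta(f)=1$ locally. Where $s<S$ this means $b=1$, and the choice of $M$ gives $P_\Phi\geq V_t+W$. Where $s\geq S$ we get $P_\Phi\geq V_t+W+\frac14t^2|x|^2-Cs^{-2}$, which suffices if $S$ is large.
\end{proof}

\subsection{The perturbed oscillator}
The Euclidean form
$$Q^0_t(u,w)=\int\big(Du\cdot Dw+(t^2|x|^2-nt)uw\big)\dx$$
has the ground state $u_t=e^{-t|x|^2/2}$ with eigenvalue $0$, and its next eigenvalue is $2t$. We compare it with the bounded form on $H$ given by
$$Q_t(u,w)=\int\big(\langle\nabla u,\nabla w\rangle+V_tuw\big)\dV.$$

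\begin{lem}
\label{perturb}
Assume (\ref{L2}). There are $c>0$ and numbers $\epsilon_t$, with $\epsilon_t\to0$ as $t\to0$, such that for all small $t$
\begin{enumerate}[(i)]
\item $|Q_t(u_t,u_t)+\frac14m_t(g)|\leq C\epsilon_t$;
\item $|Q_t(u_t,w)|\leq C\epsilon_t^{1/2}\norm{w}_t$ for all $w\in H$;
\item $Q_t(w,w)\geq c\norm{w}_t^2$ for all $w\in H$ with $\int wu_t\dx=0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $k\geq0$ is locally bounded and $\int_{B_r}k\dx=o(r^2)$, then as $t\to0$
\begin{equation}
\label{abel}
\int(t+t^2|x|^2)u_t^2k\dx\leq Ct^2\int_0^\infty re^{-tr^2/2}\int_{B_r}k\dx\,\mathrm{d}r\longrightarrow0.
\end{equation}
Hence $\epsilon_t=\int(t+t^2|x|^2)u_t^2(|h|^2+\one_E)\dV$ tends to $0$.

(i) The set $E$ contributes $O(\epsilon_t)$ both to $Q_t(u_t,u_t)$ and to $Q_t^0(u_t,u_t)=0$. On $G$ the integrand of $Q_t(u_t,u_t)$ with respect to $\mathrm{d}x$ is
$$\big(t^2g^{ij}x_ix_j+t^2|x|^2-t\tr(g^{-1/2})\big)\sqrt{\det g}\;u_t^2.$$
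We expand it in $h$. The constant term is the integrand of $Q^0_t(u_t,u_t)$, and the linear term is
$$\Big(-t^2h_{ij}x_ix_j+\big(t^2|x|^2-\tfrac{n-1}{2}t\big)h_{ii}\Big)u_t^2=-\frac14\big(h_{ij}\,\partial_i\partial_j-h_{ii}\,\partial_j\partial_j\big)e^{-t|x|^2}.$$
On $G$ the matrix $g$ stays in a compact set of positive definite matrices. So the remainder is at most $C(t+t^2|x|^2)u_t^2|h|^2$.

(ii) We may assume $w\in C_c^\infty$. Subtract $Q_t^0(u_t,w)=0$. On $G$ the coefficients of the two forms differ by $O(|h|)$, and on $E$ we estimate each form separately using (\ref{compare}). This gives
$$|Q_t(u_t,w)|\leq C\int(|h|+\one_E)\,u_t\big(t|x||\nabla w|+(t+t^2|x|^2)|w|\big)\dV,$$
and Cauchy--Schwarz finishes the proof of (ii).

(iii) Otherwise there are $t_j\to0$ and $w_j$ with $\norm{w_j}_{t_j}=1$, $\int w_ju_{t_j}\dx=0$ and $\limsup Q_{t_j}(w_j,w_j)\leq0$. Replace $g$ by the metric with matrix $g_j(x)=g(x/\sqrt{t_j})$, and $w_j$ by $t_j^{(2-n)/4}w_j(x/\sqrt{t_j})$. This reduces us to $t=1$ and preserves (\ref{compare}). The rescaled objects satisfy $\mathrm{Vol}_{g_j}(E_j)\to0$ and $h_j\to0$ in $L^2_{loc}$. Call the rescaled form $Q_j$.

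By (\ref{compare}), $w_j|w_j|$ is bounded in $W^{1,1}(\R^n)$, so a subsequence converges in $L^1_{loc}$. For real numbers we have $(a-b)^2\leq2\big|a|a|-b|b|\big|$, and moreover $\int|x|^2w_j^2\dx\leq C$. So $w_j$ converges in $L^2(\R^n)$ to some $w$, and $\int wu_1\dx=0$.

The fields $\one_{G_j}Dw_j$ are bounded in $L^2$, while
$$\int_{E_j}|Dw_j|\dx\leq C\,\mathrm{Vol}_{g_j}(E_j)^{1/2}\to0.$$
Hence $w\in H^1$ and $\one_{G_j}Dw_j\to Dw$ weakly in $L^2$. The matrices $a_j=\one_{G_j}(\det g_j)^{1/4}g_j^{-1/2}$ are uniformly bounded and converge to $I$ locally in measure, so also $a_jDw_j\to Dw$ weakly. Thus
$$\int|Dw|^2\dx\leq\liminf\int|\nabla w_j|^2\dV_{g_j}.$$
The term $\int_{G_j}\tr(g_j^{-1/2})w_j^2\dV_{g_j}$ converges to $n\int w^2\dx$, and Fatou's lemma applies to the remaining terms. We conclude that
$$2\int w^2\dx\leq Q_1^0(w,w)\leq\liminf Q_j(w_j,w_j)\leq0,$$
so $w=0$. But the definition of $V_t$ gives $1\leq2Q_j(w_j,w_j)+C\int_{G_j}w_j^2\dx$, which is now a contradiction.
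\end{proof}

\section{Positive mass and scalar curvature rigidity}
\label{sec-rigidity}

\subsection{Proof of the positive mass theorem}

\begin{proof}[Proof of theorem \ref{pmt}]
Let $c$ be as in lemma \ref{perturb} and let $0<\eta\leq\min\{\frac c8,\frac14\}$. Take $U$, $W$ and, for small $t$, the map $\Phi$ from lemma \ref{potential}. Let $\Psi$ be given by lemma \ref{spinor}. Since $0<\int|\Psi|u_t\dx<\infty$, we can scale $\Psi$ so that
$$u:=|\Psi|=u_t+w,\qquad w\in H,\qquad\int wu_t\dx=0.$$
By Kato's inequality, $\mathcal K=\int(|\nabla\Psi|^2-|\nabla u|^2)\dV$ has a non-negative integrand. From (\ref{energy}) and lemma \ref{potential}(iii),
$$\mathcal K+Q_t(u,u)+\int(W-U)u^2\dV\leq0.$$
Lemma \ref{perturb} and Young's inequality give
$$Q_t(u,u)\geq-\tfrac14m_t(g)-C(1+c^{-1})\epsilon_t+\tfrac c2\norm{w}_t^2.$$
As $0<u_t\leq1$, we have $\frac12w^2-1\leq u^2\leq2w^2+2$. So by lemma \ref{potential}(i) and (ii),
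$$\int(W-U)u^2\dV\geq\big(\tfrac12-2\eta\big)\int Ww^2\dV-2\eta\norm{w}_t^2-2\eta.$$
Altogether, for all $t$ below a threshold depending on $\eta$,
\begin{equation}
\label{final}
\mathcal K+\tfrac c4\norm{w}_t^2\leq\tfrac14m_t(g)+C(1+c^{-1})\epsilon_t+2\eta.
\end{equation}
Letting $t\to0$ and then $\eta\to0$ proves $\liminf m_t(g)\geq0$.

Suppose that equality holds. Then we can choose $\eta_j\to0$ and $t_j\to0$ such that (\ref{final}) holds and its right side tends to $0$. The corresponding spinors $\Psi_j$ have $\mathcal K_j\to0$ and $\int|\nabla w_j|^2\dV\to0$.

For $w\in C_c^\infty$, integrate the inequality $|w(y)|\leq C\int|Dw(x)||x-y|^{1-n}\dx$ over $y\in B_1$. By (\ref{compare}),
$$\int_{B_1}|w|\dx\leq C\int|\nabla w|(1+|x|)^{1-n}\dV\leq C\Big(\int|\nabla w|^2\dV\Big)^{1/2},$$
where we used $n\geq3$ and $\mathrm{Vol}_g(E)<\infty$. This extends to $H$ by density. With the Poincar\'e inequality on fixed balls it shows that $w_j\to0$ in $H^1_{loc}$. Hence $|\Psi_j|\to1$ in $H^1_{loc}$. Since $\mathcal K_j\to0$, it follows that $\nabla\Psi_j\to0$ in $L^2_{loc}$. A subsequence of $\Psi_j$ thus converges to a parallel spinor of length one, and $g$ is Ricci flat.

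The metric is complete by (2). By (\ref{compare}) and (\ref{L2}),
$$\int_{B_r}|g^{1/2}-I|\dx\leq\int_{B_r}|h|\dx+C=o(r^n).$$
Lemma \ref{bishop} now completes the proof.
\end{proof}

\subsection{Proof of rigidity}

\begin{cor}
\label{L1}
If $g$ satisfies conditions (1) and (2) of theorem \ref{rigidity} and $\int_{B_r}|h|\dx=o(r^2)$, then $(\R^n,g)$ is isometric to Euclidean space.
\end{cor}

\begin{proof}
Since $h$ is bounded, (\ref{L2}) holds. By (\ref{abel}) with $k=|h|$ we have $m_t(g)\to0$, so we are in the equality case of theorem \ref{pmt}.
\end{proof}

\begin{proof}[Proof of theorem \ref{rigidity}]
The tensor $h$ is bounded and lies in $L^p$, so it lies in $L^{n/(n-2)}$. For fixed $\rho$ and $r>\rho$, H\"older's inequality gives
$$r^{-2}\int_{B_r}|h|\dx\leq r^{-2}\int_{B_\rho}|h|\dx+C\norm{h}_{L^{n/(n-2)}(\R^n\setminus B_\rho)}.$$
Let $r\to\infty$ and then $\rho\to\infty$, and apply corollary \ref{L1}.
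\end{proof}

\begin{cor}
\label{intrinsic}
Let $g$ be a smooth metric on $\R^n$, $n\geq3$, with $R_g\geq0$ and $g\geq\lambda\eucl$ for some $\lambda>0$. If $\int|g-\eucl|_g^p\dV<\infty$ for some $0<p\leq\frac{n}{n-2}$, then $(\R^n,g)$ is isometric to Euclidean space.
\end{cor}

\begin{proof}
Take $\Lambda=\max\{2,\lambda^{-1/2}\}$. On $E$ we have $|g-\eucl|_g\geq\frac34$, so (2) holds. On $G$ the two metrics are uniformly equivalent, so $h\in L^p$. The previous proof used nothing more.
\end{proof}

\section{Complete counterexamples}
\label{sec-example}
In this section we prove theorem \ref{example}. Throughout, $n\geq3$ and all metrics called $g$ have positive scalar curvature. A \emph{modification} of $g$ in an open set $\Omega$ is a smooth metric of positive scalar curvature that equals $g$ outside a compact subset of $\Omega$. We will show that for $p<\frac{n-1}{2}$ a modification can have arbitrarily small $L^p$ norm on $\Omega$.

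\subsection{Drawstrings}
The first step is to shrink a submanifold of codimension two. The construction originates with Lee, Naber and Neumayer \cite{LNN} and, in codimension two, is due to Kazaras and Xu \cite{KX23}, \cite{KX25}. We include a proof of the local form that we need. Write points of $\R^n$ as $(y,z)\in\R^{n-2}\times\R^2$.

\begin{lem}
\label{drawstring}
Let $g$ be a metric on an open set $\Omega$, let $Z$ be a compact subset of $\Sigma=\Omega\cap\{z=0\}$, and let $0<\theta<1$. There is a modification $g'$ of $g$ in $\Omega$ with $g'\leq C(n,\theta)g$ everywhere and $g'\leq\theta g$ on $T_x\Sigma$ for all $x\in Z$.
\end{lem}

\begin{proof}
Define $v_0$ by $e^{-2v_0}=\theta/2$. Choose $v\in C_c^\infty(\Sigma)$ with $0\leq v\leq v_0$ and $v=v_0$ on $Z$. Using an orthonormal frame of the trivial normal bundle of $\Sigma$, choose new coordinates $(y,z)$ on a compact neighborhood of $\supp v$ such that
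$$g=g_\Sigma(y)+|dz|^2+k,$$
where the smooth tensor $k$ vanishes on $\Sigma=\{z=0\}$. Below, $c$ and $C$ are positive constants that depend only on these data.

Let $\xi$ be a cut-off function supported in the interior of this neighborhood and in a thin tube $\{|z|<\rho\}$, with $\xi=1$ near $\supp v$. For large $T$ put $\epsilon=\exp(-e^T)$ and
$$s=\sqrt{|z|^2+\epsilon^2},\qquad L=\log\frac1s,\qquad\tau=\log L,\qquad\mu=\frac{1}{s^2L^2}.$$
In the tube we have $0<\tau\leq T$, with $\tau=T$ on $\Sigma$. Moreover $|D\tau|^2\leq\mu$, $|D^2\tau|\leq Cs^{-2}$ and
$$\Delta_z\tau=-\frac{2\epsilon^2}{s^4L}-\frac{|z|^2}{s^4L^2}\leq-\mu.$$
With $m=n-2$ define
$$u=-v(y)\beta(\tau/T),\qquad\tilde g=e^{2u}g_\Sigma+e^{-2mu}|dz|^2+k.$$
On $\supp u$ we have $s\leq\exp(-e^{T/4})$. So for large $T$, $\tilde g$ is a metric and $\xi=1$ near $\supp u$.

We have $|D_y^iD_z^ju|\leq Cs^{-j}$ for $i+j\leq2$, and $|k|\leq Cs$. In the coordinate formulas for $R_{\tilde g}$ and $\Delta_{\tilde g}\tau$ we may therefore drop $k$ and all terms containing a $y$-derivative, at the cost of an error $O(1/s)$. What remains are the formulas for a warped product with flat $m$-dimensional fibre over $(\R^2,e^{-2mu}|dz|^2)$. In its scalar curvature the terms $\Delta_zu$ cancel, and we find
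\begin{align*}
R_{\tilde g}&=-m(m+1)e^{2mu}|D_zu|^2+O(1/s),\\
\Delta_{\tilde g}\tau&=e^{2mu}\big(\Delta_z\tau+mD_zu\cdot D_z\tau\big)+O(1/s).
\end{align*}
Now $|D_zu|\leq C\sqrt\mu/T$ and $1/s=sL^2\mu$. The factor $sL^2$ is small in the tube, and it is at most $T^{-2}$ on $\supp u$. Fixing $\rho$ small, we obtain for all large $T$
$$R_{\tilde g}\geq-CT^{-2}\mu\quad\text{on }\supp u,\qquad\Delta_{\tilde g}\tau\leq-c\mu\quad\text{on }\supp\xi.$$
Since $\tilde g=g$ where $d\xi\neq0$, Young's inequality gives $\Delta_{\tilde g}(\xi^2\tau)\leq C_\xi T$ everywhere, with $C_\xi$ independent of $T$.

Let $\phi=1+AT^{-2}\xi^2\tau$ and $g'=\phi^{4/(n-2)}\tilde g$. Then $1\leq\phi\leq1+A/T$, and $R_{g'}$ has the sign of
$$R_{\tilde g}\phi-\tfrac{4(n-1)}{n-2}\Delta_{\tilde g}\phi.$$
On $\supp u$ this is at least $(cA-2C)T^{-2}\mu$ when $T\geq A$, and we fix $A$ so that it is positive. On the rest of $\supp\xi$ it is at least $\min_{\supp\xi}R_g-8AC_\xi/T$, which is positive for large $T$. The two upper bounds on $g'$ hold for large $T$ because $\phi\to1$, $|u|\leq v_0$, and $u=-v_0$ on $Z$.
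\end{proof}

\subsection{Shrinking a metric in $L^p$}
If two coordinate directions are already short, it is cheap to push most of a cube onto a drawstring.

\begin{lem}
\label{twoshort}
Let $p>0$ and $0<\epsilon<\frac12$. Let $g\leq L^2\eucl$ be a metric on an open coordinate cube $Q$ for which two of the coordinate vector fields have length at most $\epsilon L$. Then $g$ has a modification $g'$ in $Q$ with
$$\int_Q|g'|^p\dx\leq C(n,p)L^{2p}\epsilon|Q|.$$
\end{lem}

\begin{proof}
We may assume that $L=1$, that $Q=(-1,1)^n$, and that the short directions are those of $z$. Choose an even function $\zeta_0\in C_c^\infty(-1,1)$, non-increasing on $[0,1)$, with $\{\zeta_0=1\}=[\epsilon-1,1-\epsilon]$ and $|\zeta_0'|\leq2/\epsilon$. Put $\zeta(x)=\prod_i\zeta_0(x_i)$, $Q_0=\{\zeta=1\}$ and
$$\psi_\kappa(y,z)=\big(y,(1-(1-\kappa)\zeta)z\big),\qquad0\leq\kappa<1.$$
For $\kappa>0$ the factor in front of $z$ is positive and non-decreasing along rays in the $z$-plane. So $\psi_\kappa$ is a diffeomorphism of $Q$ that is the identity near $\partial Q$. The $z$-components of $D\psi_0$ are $O(1/\epsilon)$, and hence $|\psi_0^*g|\leq C(n)$.

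Let $g_\rho$ be given by lemma \ref{drawstring} for $\Omega=Q\cap\{|z|<\rho\}$, $Z=\psi_0(Q_0)$ and $\theta=\epsilon^{1/p}$. On $Q_0$ we have $|\psi_0^*g_\rho|^p\leq\epsilon$. On $Q\setminus Q_0$ the tensor $\psi_0^*g_\rho$ is bounded independently of $\rho$, and at each point with $z\neq0$ it equals $\psi_0^*g$ once $\rho$ is small. Since $|Q\setminus Q_0|\leq C\epsilon$, dominated convergence gives $\int_Q|\psi_0^*g_\rho|^p\dx\leq C(n,p)\epsilon$ for small $\rho$. Fix such a $\rho$. As $\kappa\to0$, $\psi_\kappa^*g_\rho$ converges uniformly to $\psi_0^*g_\rho$, so we can take $g'=\psi_\kappa^*g_\rho$ with $\kappa>0$ small.
\end{proof}

The exponent $\frac{n-1}{2}$ comes from the cost of creating two short directions. The maps below are an elementary version of the homeomorphisms with gradients of low rank studied in \cite{FMO}.

\begin{lem}
\label{shrink}
Let $0<p<\frac{n-1}{2}$ and $\eta>0$. Let $g$ be a metric on $\R^n$ and let $\Omega$ be a bounded open set. Then $g$ has a modification $g'$ in $\Omega$ with $\int_\Omega|g'|^p\dx\leq\eta$.
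\end{lem}

\begin{proof}
Here $C$ depends only on $n$, $p$, $g$ and $\Omega$. Let $N$ be large and put $\epsilon=N^{1-n}$. Choose a smooth $1$-periodic function $\varphi$ of mean one with $\epsilon\leq\varphi\leq2N$ and $\varphi=\epsilon$ outside $J=[0,\frac1N]+\mathbb Z$. Choose $\zeta\in C_c^\infty(\Omega)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on an open set $\Omega'$ with $|\Omega\setminus\Omega'|\leq\epsilon$. For $0<\ell<1$ define $F:\R^n\to\R^n$ by
$$F_i(x)=x_i+\zeta(x)\int_0^{x_i}\big(\varphi(\tau/\ell)-1\big)\,\mathrm{d}\tau.$$
The integral is bounded by $\ell$ in absolute value, so
$$DF=(1-\zeta)I+\zeta\,\mathrm{diag}\big(\varphi(x_i/\ell)\big)+O(\ell|D\zeta|).$$
For small $\ell$ we have $|DF|\leq3N$, and the symmetric part of $DF$ is positive definite. Then $F$ is an injective local diffeomorphism that is the identity outside $\supp\zeta$. Hence it is a diffeomorphism of $\R^n$ preserving $\Omega$, and $F^*g\leq(CN)^2\eucl$ on $\Omega$.

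The points of $\Omega$ with $x_i/\ell\in J$ for at least $n-1$ indices $i$ form a relatively closed set of measure at most $CN^{1-n}=C\epsilon$. Every other point of $\Omega'$ has a neighborhood on which two fixed coordinate vector fields have $F^*g$-length at most $C\epsilon$. So up to a set of measure $C\epsilon$ we can fill $\Omega$ with finitely many disjoint cubes, on each of which lemma \ref{twoshort} applies to $F^*g$ with $L=CN$. The resulting modification satisfies
$$\int_\Omega|g'|^p\dx\leq CN^{2p}\epsilon=CN^{2p-(n-1)},$$
which is at most $\eta$ for large $N$.
\end{proof}

\subsection{Construction of the metric}

\begin{proof}[Proof of theorem \ref{example}]
We start from the paraboloid $(1+r^2)dr^2+r^2g_{S^{n-1}}$, which has positive curvature. Choose radii $1=r_1<r_2<\cdots$ tending to infinity with $r_{i+1}-r_i\leq e^{-r_{i+1}}$. Choose $r_i'\in(r_i,r_{i+1})$ such that the shell $\Omega_i=\{r_i'<|x|<r_{i+1}\}$ has measure at most $2^{-i}$. Then $\sum_i(r_i'-r_i)=\infty$.

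Let $\varrho$ be a diffeomorphism of $[0,\infty)$ that is the identity near $0$ and satisfies
$$\varrho(r)=r_i+\frac{r-r_i}{\sqrt{1+r_i^2}}\qquad\text{for }r_i\leq r\leq r_i'.$$
It exists because these values satisfy $\varrho(r_i')<r_{i+1}$. Let $g_1$ be the pullback of the paraboloid under the corresponding radial map. On the shells $r_i\leq|x|\leq r_i'$ we have
$$g_1=\frac{1+\varrho^2}{1+r_i^2}\,dr^2+\varrho^2g_{S^{n-1}},$$
so $g_1\geq dr^2$ and $|g_1-\eucl|\leq Ce^{-|x|}$ there.

Let the positive numbers $p_i$ increase strictly to $\frac{n-1}{2}$. Use lemma \ref{shrink} to modify $g_1$ in each $\Omega_i$ so that the resulting metric $g$ has $\int_{\Omega_i}|g|^{p_i}\dx\leq2^{-i}$. The modifications are locally finite, so $g$ is smooth and $R_g>0$. A curve that tends to infinity crosses all but finitely many of the unmodified shells, and so has infinite length. Thus $g$ is complete. Finally, given $p<\frac{n-1}{2}$, we have $p\leq p_i$ for all large $i$, and then
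$$\int_{\Omega_i}|g-\eucl|^p\dx\leq C\int_{\Omega_i}\big(1+|g|^{p_i}\big)\dx\leq C2^{-i}.$$
Hence $g-\eucl\in L^p(\R^n)$.
\end{proof}

\end{document}
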